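\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Sampled STFT phase retrieval for bandlimited functions:\\ arbitrary windows at the optimal rate}
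\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alaifari and Wellershoff proved that, for suitable real-valued windows, a real-valued bandlimited
function is determined up to sign by short-time Fourier transform (STFT) magnitudes sampled at
twice the Nyquist rate in one frequency bin. We show that every higher rate suffices for
\emph{complex-valued signals and arbitrary windows}, provided that the frequency may depend on the
time of the sample. On one explicit set, the samples determine the whole spectrogram for every
square-integrable window. If the Fourier transform of the window is analytic, an exponentially
small perturbation of a single bin is enough. The range of rates is exact: at twice the Nyquist
rate, there is a window for which no choice of frequencies works. We also characterise the usable
irregular sets of sampling times, and we show that four times the Landau rate is the optimal
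universal rate for multiband signals.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Detectors in ptychography and spectrograms in audio processing record the modulus of a short-time
Fourier transform, and they record it only on a discrete set. It is therefore natural to ask how
many such values are needed to identify a signal, and for which windows this can be done at all.
We study these questions for bandlimited signals.

We first fix our notation. We write $\widehat f(\xi) = \int f(t) \rme^{-2\pi\rmi t\xi} \dd t$ and
\[
    \calV_\phi f(x,\omega) := \int_\bbR f(t) \overline{\phi(t-x)} \rme^{-2\pi\rmi t\omega} \dd t,
    \qquad f,\phi \in L^2(\bbR).
\]
For a compact set $S \subset \bbR$ and $p \in \{1,2\}$, the space $\PW^p_S$ consists of the entire
functions $z \mapsto \int_S F(\xi) \rme^{2\pi\rmi\xi z} \dd\xi$ with $F \in L^p(S)$. For
$S = [-B,B]$, we write $\PW^p_B$; its Nyquist rate is $2B$. The Lebesgue measure $\abs{S}$ is the
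Landau rate of $\PW^2_S$. We set $h^*(z) := \overline{h(\bar z)}$ and write $f \sim g$ if
$f = \rme^{\rmi\alpha} g$ for some $\alpha \in \bbR$. Our starting point is the following result.

\begin{theorem}[Alaifari and Wellershoff \cite{AW21}]
\label{thm:aw}
Let $\phi \in L^2(\bbR)$ be real-valued with $\widehat\phi \neq 0$ a.e.\ on $(-B,B)$. Then, every
$f \in \PW^2_B$ that is real-valued on $\bbR$ is determined up to sign, among such functions, by
$\abs{\calV_\phi f(\frac{n}{4B},0)}$, $n \in \bbZ$.
\end{theorem}

Later work has treated complex-valued signals for particular windows. For the Gaussian, uniqueness
holds on suitable lattices \cite{GL23,W24}, and Wellershoff \cite{W23} showed that two frequency
bins sampled at rate $4B$ are enough. This amounts to $8B$ samples per unit time. Grohs, Liehr and
Shafkulovska \cite{GLS} obtained lattice uniqueness for further classes of windows with entire
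Fourier transform, including the Hermite functions. (Some of these results are stated for
compactly supported signals; the Fourier transform converts them to our setting.) De Dios Pont,
Greilhuber, Liehr and Taylor \cite{DGLT} constructed uniformly discrete sets that work on all of
$L^2(\bbR)$ for polynomial multiples of the Gaussian. The sets in \cite{GLS,DGLT} have an
unbounded number of points per unit time. The question of which other windows allow recovery from
samples is raised, for lattices, in \cite{GLS} and \cite[Section 8.3]{Phasebook}.

In this note, we take one magnitude per time instant, as in Theorem \ref{thm:aw}, but we let the
frequency vary. Our main result (Theorems \ref{thm:main} and \ref{thm:critical}) reads as follows.
\begin{quote}
\emph{There are frequencies $\omega_n$ such that, for every window $\phi \in L^2(\bbR)$, the
samples $\abs{\calV_\phi f(\frac nR,\omega_n)}$ determine the whole spectrogram of every
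$f \in \PW^2_B$ if and only if $R > 4B$.}
\end{quote}
So, for $R > 4B$, sampling imposes no condition on the window, and the rate $8B$ known for the
Gaussian is halved up to an arbitrarily small amount. Like Theorem \ref{thm:aw}, these are
uniqueness statements; we make no claim about stability.

The proofs rest on a standard identity. For $f \in \PW^2_S$ and $\omega \in \bbR$, Plancherel's
theorem gives
\begin{equation}
\label{eq:line}
    \calV_\phi f(x,\omega) = \rme^{-2\pi\rmi x\omega} f_\omega(x), \qquad
    f_\omega(z) := \int_S \widehat f(\xi) \overline{\widehat\phi(\xi-\omega)}
    \rme^{2\pi\rmi\xi z} \dd\xi .
\end{equation}
We have $f_\omega \in \PW^1_S$ by the Cauchy--Schwarz inequality. Hence, for $f,g \in \PW^2_S$,
\begin{equation}
\label{eq:Phi}
    \Phi_\omega := f_\omega f_\omega^* - g_\omega g_\omega^* \in \PW^1_{S-S}, \qquad
    \Phi_\omega(x) = \abs{\calV_\phi f(x,\omega)}^2 - \abs{\calV_\phi g(x,\omega)}^2 ,
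\end{equation}
and $\Phi_\omega(x)$ is continuous in $(x,\omega) \in \bbR^2$. Besides the Paley--Wiener theorem
and the WSK sampling theorem, we use three classical results. In the last one,
$D^+(X) := \lim_{r\to\infty} \sup_t \#(X \cap [t,t+r])/r$ is the upper Beurling density.

\begin{theorem}[Cartwright; see {\cite[Lectures 16 and 17]{Levin}}]
\label{thm:cartwright}
Let $\Phi \in \PW^1_W$ be non-zero. Then,
$\int_\bbR \abs{\log\abs{\Phi(t)}} (1+t^2)^{-1} \dd t < \infty$. Moreover, there is a $d \leq 2W$
such that $\Phi$ has $dr + o(r)$ zeros with $\abs z \leq r$ and $\abs{\arg z} \leq \pi/4$.
\end{theorem}

\begin{theorem}[Akhiezer; see {\cite[Section 7.5]{Boas}}]
\label{thm:akhiezer}
An entire function of exponential type at most $4\pi B$ that is non-negative, bounded and
integrable on $\bbR$ equals $PP^*$ for some $P \in \PW^2_B$.
\end{theorem}

\begin{theorem}[Kahane, Beurling; see \cite{OU16}]
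\label{thm:kahane}
If $X \subset \bbR$ is separated and $D^+(X) < 2W$, then the restriction map
$\PW^2_W \to \ell^2(X)$ is bounded and onto.
\end{theorem}

\paragraph{Outline} Section \ref{sec:unique} contains the uniqueness results. We determine the
windows for which full measurements identify all signals in $\PW^2_B$ (Subsection
\ref{ssec:full}), pass to samples (Subsection \ref{ssec:sampled}) and simplify the sampling set
for analytic windows (Subsection \ref{ssec:analytic}). In Section \ref{sec:optimal}, we show that
the rate $4B$ is not sufficient (Subsection \ref{ssec:critical}) and characterise the usable sets
of sampling times (Subsection \ref{ssec:irregular}). Section \ref{sec:multi} deals with multiband
signals, and Section \ref{sec:examples} with examples of windows. Two lemmas are proved in the
appendices.

\section{Uniqueness for complex-valued signals}
\label{sec:unique}

\subsection{Full measurements}
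\label{ssec:full}

For $\phi \in L^2(\bbR)$, let
\[
    D_\phi := \Big\{ s \in \bbR \,\Big|\,
    \int_\bbR \abs{\widehat\phi(\xi) \widehat\phi(\xi-s)} \dd\xi > 0 \Big\}.
\]
We call $\phi$ \emph{admissible for $S$} if $S-S$ lies in the closure of $D_\phi$. If
$\widehat\phi \neq 0$ a.e.\ on $(-B,B)$, as in Theorem \ref{thm:aw}, then
$(-2B,2B) \subset D_\phi$, so $\phi$ is admissible for $[-B,B]$. The next lemma is a variant of
the ambiguity function arguments in \cite{AW21,Bartusel}.

\begin{lemma}
\label{lem:full}
Let $B > 0$ and $\phi \in L^2(\bbR)$. Then, the following are equivalent:
\begin{enumerate}
    \item $\phi$ is admissible for $S = [-B,B]$.
    \item For $f,g \in \PW^2_S$, the equality $\abs{\calV_\phi f} = \abs{\calV_\phi g}$ implies
    $f \sim g$.
\end{enumerate}
The first statement implies the second for every compact set $S$.
\end{lemma}

\begin{proof}
Consider the ambiguity function
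\[
    \calA f(x,s) = \rme^{-\pi\rmi xs} \int_\bbR \widehat f(\xi) \overline{\widehat f(\xi-s)}
    \rme^{2\pi\rmi x\xi} \dd\xi .
\]
It is continuous and determines $f$ up to global phase, and
$\abs{\calV_\phi f} = \abs{\calV_\phi g}$ implies
$(\calA f - \calA g) \overline{\calA\phi} = 0$ (see \cite[Section 1]{AW21}). If $s \in D_\phi$,
then $\calA\phi(\cdot,s)$ is non-zero on some interval. The functions $\calA f(\cdot,s)$ and
$\calA g(\cdot,s)$ are entire and agree on this interval, so they coincide. If $\phi$ is
admissible, this extends to all $s \in S-S$ by continuity. For the remaining $s$, both functions
vanish. Thus, $f \sim g$.

If $\phi$ is not admissible for $[-B,B]$, there are disjoint non-trivial intervals
$I,J \subset [-B,B]$ with $(I-J) \cap D_\phi = \emptyset$. For every $\omega \in \bbR$,
\[
    \int_I \abs{\widehat\phi(\xi-\omega)} \dd\xi \int_J \abs{\widehat\phi(\xi-\omega)} \dd\xi
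    \leq \int_{I-J} \int_\bbR \abs{\widehat\phi(\xi) \widehat\phi(\xi-s)} \dd\xi \dd s = 0.
\]
Let $\widehat u = \chi_I$ and $\widehat v = \chi_J$. For each $\omega$, one of $u_\omega$ and
$v_\omega$ is zero. So $u+v \not\sim u-v$ have the same STFT magnitudes.
\end{proof}

\subsection{One sample per time instant}
\label{ssec:sampled}

Fix a sequence $(\nu_k)_{k \geq 0}$ in which every rational number occurs infinitely often, and
set
\begin{equation}
\label{eq:hop}
    \omega_n := \nu_k, \qquad 2^k \leq n < 2^{k+1}.
\end{equation}
These frequencies depend neither on the window nor on the bandwidth.

\begin{theorem}
\label{thm:main}
Let $R > 4B > 0$ and let $\phi \in L^2(\bbR)$ be arbitrary. Then, the following are equivalent for
$f,g \in \PW^2_B$:
\begin{enumerate}
    \item $\abs{\calV_\phi f(\frac nR,\omega_n)} = \abs{\calV_\phi g(\frac nR,\omega_n)}$, for all
    $n \geq 1$.
    \item $\abs{\calV_\phi f} = \abs{\calV_\phi g}$ on $\bbR^2$.
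\end{enumerate}
In particular, the samples determine every $f \in \PW^2_B$ up to global phase if and only if
$\phi$ is admissible for $[-B,B]$.
\end{theorem}

\begin{proof}
Assume the first statement and let $\nu \in \bbQ$. By \eqref{eq:Phi} and \eqref{eq:hop}, the
function $\Phi_\nu \in \PW^1_{2B}$ vanishes on $\{n/R \mid N \leq n < 2N\}$ for infinitely many
$N$. It therefore has at least $Rr-1$ zeros in $(r,2r]$ for arbitrarily large $r$. By Theorem
\ref{thm:cartwright}, a non-zero element of $\PW^1_{2B}$ has at most
$2dr - dr + o(r) \leq 4Br + o(r)$ zeros there. Hence, $\Phi_\nu = 0$. By continuity,
$\Phi_\omega = 0$ for all $\omega \in \bbR$. The converse is trivial, and the last assertion
follows from Lemma \ref{lem:full}.
\end{proof}

\begin{remark}
It was noted in \cite{W24} that the spectrogram may be sampled in the time variable for general
windows, and in \cite{GL23} that a different uniqueness set may be used on each line. The point
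here is that a single slightly oversampled grid contains infinitely many \emph{disjoint}
uniqueness sets, so that adding lines does not increase the rate.
\end{remark}

\subsection{Windows with analytic Fourier transform}
\label{ssec:analytic}

For many windows, one hardly needs to leave the frequency bin of Theorem \ref{thm:aw}. We borrow
the device of exponentially small perturbations from the completeness theorems of Landau
\cite{Landau} and of Olevskii and Ulanovskii \cite{OU08}, and apply it in the frequency variable.

\begin{theorem}
\label{thm:analytic}
Let $R > 4B > 0$ and let $\phi \in L^2(\bbR)$ be non-zero with $\widehat\phi$ real-analytic on
$\bbR$. Then, the following are equivalent for $f,g \in \PW^2_B$:
\begin{enumerate}
    \item $f \sim g$.
    \item $\abs{\calV_\phi f(\frac nR,2^{-\abs n})} = \abs{\calV_\phi g(\frac nR,2^{-\abs n})}$,
    for all $n \in \bbZ$.
\end{enumerate}
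\end{theorem}

\begin{proof}
Only the implication from 2 to 1 needs a proof. Near any $\omega_0 \in \bbR$, the function
$\omega \mapsto \widehat\phi(\xi-\omega)$ has a power series that converges uniformly in
$\xi \in [-B,B]$. So $\omega \mapsto \widehat{\Phi_\omega}$ is a real-analytic map from $\bbR$ to
$L^1([-2B,2B])$. If it is not zero, there are $j \geq 0$ and a non-zero $\Psi \in \PW^1_{2B}$ with
\[
    \Phi_\omega(x) = \omega^j \Psi(x) + O(\abs\omega^{j+1}) \quad \mbox{as } \omega \to 0,
    \mbox{ uniformly in } x \in \bbR.
\]
The hypothesis now yields $\Psi(n/R) = O(2^{-\abs n})$. Up to normalisation, these numbers are the
Fourier coefficients of $\widehat\Psi$ on $[-R/2,R/2]$. Thus, $\widehat\Psi$ agrees a.e.\ on this
interval with a real-analytic function. As it vanishes on $(2B,R/2)$, it is zero, which is a
contradiction. Hence, $\abs{\calV_\phi f} = \abs{\calV_\phi g}$. Since $\widehat\phi \neq 0$ a.e.,
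Lemma \ref{lem:full} applies.
\end{proof}

\section{Optimality}
\label{sec:optimal}

\subsection{The critical grid}
\label{ssec:critical}

Theorem \ref{thm:aw} holds at the rate $4B$ itself, so one might hope that a better choice of
frequencies gives Theorem \ref{thm:main} at that rate. We show that this is false. The usual
obstruction, a failure of the complement property \cite{BCE}, is not available, because $\PW^2_B$
has that property with respect to $\frac{1}{4B}\bbZ$. For complex-valued signals, however, a
failure up to finitely many measurements is already fatal.

\begin{lemma}
\label{lem:count}
Let $(T_x)_{x \in X}$ be linear functionals on a complex vector space, and let
$X = A \cup X_1 \cup X_2$ be a partition with $A$ finite. Suppose that
\begin{enumerate}
    \item there is a $u \neq 0$ with $T_x u = 0$ for all $x \in X_1$, and
    \item there is an $A' \subset X_2$ with $\#A' = \#A + 3$ such that the common kernel $E$ of
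    the $T_x$, $x \in X_2 \setminus A'$, has dimension at least $\#A'$.
\end{enumerate}
Then, there are linearly independent $f,g$ with $\abs{T_x f} = \abs{T_x g}$ for all $x \in X$.
\end{lemma}

\begin{proof}
For $v \in E$, the equation $\re(T_x u \, \overline{T_x v}) = 0$ holds automatically unless
$x \in A \cup A'$. The $v \in E$ that satisfy it for all $x$ thus form a real vector space of
dimension at least $2\#A' - \#A - \#A' = 3$. Choose such a $v$ outside $\bbC u$, and set
$f = u+v$ and $g = u-v$.
\end{proof}

We use the window $\phi_M(t) := \rme^{-2\pi M \abs t}$. Its Fourier transform
$M/(\pi(M^2+\xi^2))$ is positive and real-analytic, so it satisfies the hypotheses of Theorems
\ref{thm:aw} and \ref{thm:analytic}. For large $M$, all of its frequency bins look alike.

\begin{lemma}
\label{lem:window}
For every compact $S$, there is a $C > 0$ with the following property. For $M \geq C$ and
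$\omega \in \bbR$, there is a function $\kappa_\omega$ with
$\abs{\kappa_\omega(t)} \leq C M^{-1} (1+\abs t)^{-4}$ such that, for the window $\phi_M$,
\[
    f_\omega = \widehat{\phi_M}(\omega) \, (f + f * \kappa_\omega), \qquad f \in \PW^2_S.
\]
\end{lemma}

\begin{proof}
We have
\[
    m(\xi) := \frac{\widehat{\phi_M}(\xi-\omega)}{\widehat{\phi_M}(\omega)}
    = \Big(1 - \frac{\xi}{\omega + \rmi M}\Big)^{-1} \Big(1 - \frac{\xi}{\omega - \rmi M}\Big)^{-1}.
\]
On any fixed disc, $m-1$ and its first four derivatives are $O(1/M)$ as $M \to \infty$, uniformly
in $\omega$. Take $\widehat{\kappa_\omega} = (m-1)\zeta$ for a fixed $\zeta \in C_c^\infty(\bbR)$
that equals one on $S$, and integrate by parts.
\end{proof}

\begin{theorem}
\label{thm:critical}
There is an absolute constant $C_0$ such that the following holds for $0 < R \leq 4B$ and
$M \geq C_0 B$. For every real sequence $(\omega_n)_{n \in \bbZ}$, there are linearly independent
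$f,g \in \PW^2_B$ with
\[
    \abs{\calV_{\phi_M} f(\tfrac nR,\omega_n)} = \abs{\calV_{\phi_M} g(\tfrac nR,\omega_n)},
    \qquad n \in \bbZ.
\]
By Lemma \ref{lem:full}, the spectrograms of $f$ and $g$ are different.
\end{theorem}

\begin{proof}
A dilation replaces $(R,B,M)$ by $(1,B/R,M/R)$. So it suffices to find $f,g \in \PW^2_{1/4}$ when
$R = 1$ and $M$ is large. Let $T_n f := f(n) + (f * \kappa_{\omega_n})(n)$, and let
$k(t) = CM^{-1}(1+\abs t)^{-4}$ be the majorant from Lemma \ref{lem:window}. By the
Cauchy--Schwarz inequality,
\[
    \sum_{n \in \bbZ} \abs{T_n f - f(n)}^2
    \leq \norm{k}_1 \int_\bbR \abs{f(t)}^2 \sum_{n \in \bbZ} k(n-t) \dd t
    \leq C' M^{-2} \norm f_2^2 .
\]
Sampling on the even integers is an isomorphism from $\PW^2_{1/4}$ onto $\ell^2$, and so is
sampling on the odd integers. For large $M$, independently of $(\omega_n)$, the same is then true
of $(T_n)_{n \text{ even}}$ and $(T_n)_{n \text{ odd}}$. Lemma \ref{lem:count} therefore applies
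with $A = \{0\}$, $X_1 = 2\bbZ \setminus \{0\}$, $X_2 = 2\bbZ+1$ and any four odd integers as $A'$.
\end{proof}

\subsection{Arbitrary sets of sampling times}
\label{ssec:irregular}

We can say exactly how much has to be added to the critical grid. A set $X \subset \bbR$ has
\emph{infinite excess} for $\PW^2_{2B}$ if no non-zero function in $\PW^2_{2B}$ vanishes at all
but finitely many points of $X$.

\begin{lemma}
\label{lem:split}
Let $X \subset \bbR$ be an infinite set that does not have infinite excess for $\PW^2_{2B}$, and
let $(y_x)_{x \in X}$ be real and bounded. Then, there are a partition $X = A \cup X_1 \cup X_2$
with $A$ finite and non-zero $U_1,U_2 \in \PW^2_B$ such that $U_j(x + \rmi y_x) = 0$ for
$x \in X_j$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:split}.
\end{proof}

\begin{theorem}
\label{thm:excess}
Let $B > 0$ and $X \subset \bbR$. Then, the following are equivalent:
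\begin{enumerate}
    \item $X$ has infinite excess for $\PW^2_{2B}$.
    \item For every non-empty countable $\Omega \subset \bbR$, one can choose
    $\omega_x \in \Omega$, $x \in X$, with the following property. For every window
    $\phi \in L^2(\bbR)$ and all $f,g \in \PW^2_B$, if $\abs{\calV_\phi f}$ and
    $\abs{\calV_\phi g}$ agree at all points $(x,\omega_x)$, then they agree on
    $\bbR \times \overline\Omega$.
    \item There is a bounded family $(\omega_x)_{x \in X}$ such that, for the Gaussian
    $\phi(t) = \rme^{-\pi t^2}$, the samples $\abs{\calV_\phi f(x,\omega_x)}$ determine every
    $f \in \PW^2_B$ up to global phase.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. For every finite $A$, the exponentials $\xi \mapsto \rme^{2\pi\rmi x\xi}$,
$x \in X \setminus A$, span a dense subspace of $C([-2B,2B])$. Indeed, otherwise there is a
non-zero measure on $[-2B,2B]$ whose Fourier transform vanishes on $X \setminus A$. Dividing this
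transform by $z - x_0$, with $x_0 \in X \setminus A$, gives a function in $\PW^2_{2B}$ that
contradicts 1.

Let $P$ be a countable dense subset of $C([-2B,2B])$, and let $(p_k,\nu_k)_{k \geq 1}$ run through
every element of $P \times \Omega$ infinitely often. We can recursively choose pairwise disjoint
finite sets $X_k \subset X$ and linear combinations $q_k$ of the exponentials indexed by $X_k$
such that $\norm{p_k - q_k}_\infty < 1/k$. Set $\omega_x = \nu_k$ for $x \in X_k$, and choose the
remaining $\omega_x \in \Omega$ arbitrarily. Suppose that the samples of $f$ and $g$ agree, and
let $\nu \in \Omega$. Whenever $\nu_k = \nu$, the function $\Phi_\nu$ vanishes on $X_k$, so that
$\int \widehat{\Phi_\nu} \, q_k = 0$. It follows that $\int \widehat{\Phi_\nu} \, p = 0$ for all
$p \in P$, and hence $\Phi_\nu = 0$. Statement 2 follows by continuity.

Assume 2, and take $\Omega = \bbQ \cap [0,1]$. For the Gaussian, $\Phi_\omega(x)$ is real-analytic
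in $\omega$, so it vanishes for all $\omega$ if it vanishes on $[0,1]$. Lemma \ref{lem:full}
gives 3.

Finally, suppose that 1 fails, and let $(\omega_x)$ be bounded. For the Gaussian, \eqref{eq:line}
reads
\begin{equation}
\label{eq:gauss}
    f_\omega(x) = \rme^{-\pi\omega^2} f_0(x - \rmi\omega),
\end{equation}
and $f \mapsto f_0$ is a linear bijection of $\PW^2_B$. It suffices to find two linearly
independent functions in $\PW^2_B$ with equal moduli at the points $z_x := x - \rmi\omega_x$. For
finite $X$, take two that vanish there. Otherwise, apply Lemma \ref{lem:split} with
$y_x = -\omega_x$. We may assume that $X_2$ is infinite. For any finite $A' \subset X_2$, the
functions $U_2(z)/(z - z_x)$, $x \in A'$, are linearly independent, lie in $\PW^2_B$ and vanish at
the points $z_{x'}$ with $x' \in X_2 \setminus A'$. So Lemma \ref{lem:count} applies to the
evaluations at the $z_x$, with $u = U_1$, and 3 fails.
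\end{proof}

\begin{example}
Let $X = \frac{1}{4B}\bbZ \cup Y$, where $Y$ is disjoint from the grid. By the WSK sampling
theorem, a function in $\PW^2_{2B}$ that vanishes at all but finitely many grid points is
$\sin(4\pi Bz)$ times a rational function. Therefore, $X$ has infinite excess if and only if $Y$
is infinite. Taking $\Omega = \bbQ$, we see that the time grid of Theorem \ref{thm:aw}, together
with \emph{any} infinite set of further times, carries frequencies that determine complex-valued
signals for all admissible windows. Since $Y$ may be arbitrarily sparse, the density of $X$ can be
exactly $4B$.
\end{example}

\section{Multiband signals}
\label{sec:multi}

\subsection{Four times the Landau rate is sufficient}

If the spectrum $S$ occupies only a small part of $[-B,B]$, one would like the rate to depend on
$\abs S$ alone. This is possible after a random perturbation of the grid. Let $R > 0$,
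$0 < \rho < 1/(2R)$ and
\[
    x_n := \frac nR + \tau_n, \qquad n \geq 1,
\]
where the $\tau_n$ are independent and uniformly distributed on $[-\rho,\rho]$. The following
lemma takes the place of Theorem \ref{thm:cartwright}.

\begin{lemma}
\label{lem:random}
Almost surely, the following holds for all compact $S$ with $4\abs S < R$ and all
$u,v \in \PW^1_S$. If $\abs{u(x_n)} = \abs{v(x_n)}$ for $N \leq n < 2N$ and infinitely many $N$,
then $\abs u = \abs v$ on $\bbR$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:random}.
\end{proof}

\begin{theorem}
\label{thm:multi}
Let $(\omega_n)$ be given by \eqref{eq:hop}. Almost surely, the following are equivalent for all
compact $S$ with $4\abs S < R$, all $\phi \in L^2(\bbR)$ and all $f,g \in \PW^2_S$:
\begin{enumerate}
    \item $\abs{\calV_\phi f(x_n,\omega_n)} = \abs{\calV_\phi g(x_n,\omega_n)}$, for all
    $n \geq 1$.
    \item $\abs{\calV_\phi f} = \abs{\calV_\phi g}$ on $\bbR^2$.
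\end{enumerate}
If $\phi$ is admissible for $S$, both are equivalent to $f \sim g$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:random} to $f_\nu$ and $g_\nu$ for every $\nu \in \bbQ$. Then use continuity
and Lemma \ref{lem:full}.
\end{proof}

\subsection{The constant four cannot be lowered}

For an interval, Theorem \ref{thm:main} only needs $R > 2\abs S$. Nevertheless, no set of lower
density than in Theorem \ref{thm:multi} serves all spectra of a given measure. The construction
uses the holographic idea of a dominant reference wave, with a different wave for each of the two
signals.

\begin{theorem}
\label{thm:multisharp}
Let $X \subset \bbR$ be separated with $D^+(X) < 4\sigma$. Then, there is a finite union of
compact intervals $S$ with $\abs S < \sigma$ such that the following holds for all large $M$. For
every real family $(\omega_x)_{x \in X}$, there are linearly independent $f,g \in \PW^2_S$ with
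$\abs{\calV_{\phi_M} f(x,\omega_x)} = \abs{\calV_{\phi_M} g(x,\omega_x)}$ for all $x \in X$.
\end{theorem}

\begin{proof}
Choose an integer $k \geq 1$ and $\ell > 0$ with $D^+(X) < (4k-2)\ell$ and $k\ell < \sigma$. After
a dilation, $\ell = 1$. Let $W = 2k-1$, choose $\eta \in (0,\frac12)$ with $k(1+2\eta) < \sigma$
and set
\[
    S := \bigcup_{a=0}^{k-1} [2a-\eta, 2a+1+\eta].
\]
The interiors of $S$ and $S-1$ cover $[0,W]$. So there are smooth real-valued functions $\theta_1$
and $\theta_2$, supported in $S$ and $S-1$ respectively, such that
\begin{equation}
\label{eq:partition}
    \theta_1(\xi) + \theta_1(-\xi) + \theta_2(\xi) + \theta_2(-\xi) = 1, \qquad \abs\xi \leq W.
\end{equation}
Next, there are $e_x \in \PW^2_W$, $x \in X$, that are real-valued on $\bbR$ and satisfy
\[
    e_x(x') = \delta_{x,x'} \quad (x' \in X), \qquad \abs{e_x(t)} \leq C(1+\abs{t-x})^{-4}.
\]
To see this, choose $W' < W$ with $D^+(X) < 2W'$. Theorem \ref{thm:kahane} and the open mapping
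theorem give uniformly bounded interpolating functions in $\PW^2_{W'}$. Multiply them by
translates of a Schwartz function in $\PW^2_{W-W'}$ that equals one at the origin, and take real
parts.

Let $w(t) = (1+\abs t)^{-2}$, and let $Z$ be the Banach space of real families $c = (c_x)$ with
$\norm c := \sup_x \abs{c_x}/w(x) < \infty$. For $c \in Z$, define $b = \sum_x c_x e_x$ and
$\widehat{p_j} = \theta_j \widehat b$. Since $w(s) \leq w(t)(1+\abs{t-s})^2$, the functions $b$,
$p_1$ and $p_2$ are bounded in modulus by $C\norm c w$. By \eqref{eq:partition}, we have
$b = 2\re(p_1+p_2)$. Let $h \in \PW^2_\eta$ be the convolution of $w$ with a non-zero,
non-negative Schwartz function in $\PW^2_\eta$, so that $C^{-1} w \leq h \leq Cw$. Now set
\[
    f(t) := h(t) + p_1(t), \qquad g(t) := \rme^{2\pi\rmi t} \big(h(t) - p_2(t)\big).
\]
Both functions lie in $\PW^2_S$, and
\[
    \abs{f(x)}^2 - \abs{g(x)}^2 = h(x) c_x + \abs{p_1(x)}^2 - \abs{p_2(x)}^2, \qquad x \in X.
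\]
Let $T_x u := u(x) + (u * \kappa_{\omega_x})(x)$ as in Lemma \ref{lem:window}. If
$\abs u \leq w$, then $\abs{T_x u - u(x)} \leq CM^{-1} w(x)$. Consequently, the map
$\Gamma : Z \to Z$ given by $\Gamma(c)_x := (\abs{T_x f}^2 - \abs{T_x g}^2)/h(x)$ has the form
\[
    \Gamma(c) = c + Q(c,c) + E(c).
\]
Here, $Q$ is a bounded bilinear map independent of $M$, and $E$ is a polynomial map of degree at
most two whose coefficients have norm $O(1/M)$, uniformly in $(\omega_x)$. For a small fixed $r$
and all large $M$, the map $c \mapsto c - \Gamma(c)$ is thus a contraction of the ball
$\norm c \leq r$ into itself. At its fixed point, the samples of $f$ and $g$ agree. If $r$ is
small enough, $f$ and $g$ are linearly independent, because they are close in $L^2(\bbR)$ to the
orthogonal functions $h$ and $\rme^{2\pi\rmi t} h$.
\end{proof}

\section{Examples}
\label{sec:examples}

Let us return to the windows considered in \cite{AW21}: the Gaussian, the Hermite functions, the
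rectangular window and the Hanning window. Each of them has an entire Fourier transform. By
Theorem \ref{thm:analytic}, complex-valued signals in $\PW^2_B$ are therefore determined by the
magnitudes at $(n/R,2^{-\abs n})$, for any $R > 4B$. The same is true for every non-zero window
with $\rme^{a\abs t}\phi \in L^2(\bbR)$ for some $a > 0$.

For the Gaussian and $R < 4B$, even real-valued signals cannot be recovered on
$\frac1R\bbZ \times \bbR$. This follows from the construction in \cite{AW22}: take a non-zero
$H \in \PW^2_{B-R/4}$ that is real-valued on $\bbR$, and define $f$ and $g$ by
\[
    f_0(z) = H(z) \cos\big(\tfrac{\pi R z}{2} + \tfrac\pi4\big), \qquad
    g_0(z) = H(z) \sin\big(\tfrac{\pi R z}{2} + \tfrac\pi4\big).
\]
As $\abs{\cos z}^2 - \abs{\sin z}^2 = \cos(2\re z)$, the claim follows from \eqref{eq:gauss}.

Next, consider the window with $\widehat\phi = \chi_{[-L,L]}$. It is admissible for $[-B,B]$
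precisely when $L \geq B$, and Theorem \ref{thm:main} then applies. In contrast, no set
$\bbR \times \Omega$ with locally finite $\Omega$ gives uniqueness. Indeed, some interval
$I \subset [-B,B]$ avoids $\Omega \pm L$. For $f \in \PW^2_I$ and $\omega \in \Omega$, we have
$f_\omega = f$ or $f_\omega = 0$, according to $\omega$ only. So a signal with spectrum in the
interior of $I$ cannot be distinguished from its small modulations. For general windows, the
frequencies must therefore accumulate. Finitely many bins, or a separable lattice, cannot replace
\eqref{eq:hop}.

We close with what is not proved here. The thresholds $4B$ and $4\abs S$ are optimal for the class
of all admissible windows and, in the second case, of all spectra. We do not claim that they are
optimal for each individual window or spectrum. For irregular $X$ without infinite excess, we have
excluded bounded frequencies only, whereas Theorem \ref{thm:critical} excludes all frequencies on
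uniform grids. Finally, our sets are not lattices, and we do not know whether every admissible
window allows recovery from a non-separable lattice.

\appendix

\section{Splitting a set without infinite excess}
\label{app:split}

The first step below is a form of the classical correspondence between interlacing zeros and
functions with positive imaginary part (see \cite[Lecture 27]{Levin}). The second is the known
fact that bounded vertical shifts do not affect completeness of exponentials (compare
\cite{Young}), for which we include a short proof.

\begin{proof}[Proof of Lemma \ref{lem:split}]
\emph{Step 1: real zeros.} Let $\Phi \in \PW^2_{2B}$ be non-zero and vanish at all but finitely
many points of $X$. Passing to $\Phi + \Phi^*$ or $\rmi(\Phi - \Phi^*)$, we may assume that $\Phi$
is real-valued on $\bbR$. After dividing out four real zeros, we may also assume that
\[
    \abs{\Phi(z)} \leq C(1+\abs z)^{-4} \rme^{4\pi B \abs{\im z}}, \qquad z \in \bbC.
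\]
Let $A$ be the finite set of points of $X$ at which $\Phi$ does not vanish. With
$E = \{t \in \bbR \mid \Phi(t) < 0\}$, define
\[
    \Theta(z) := \exp \int_E \Big( \frac{1}{t-z} - \frac{t}{1+t^2} \Big) \dd t,
    \qquad z \notin \bbR.
\]
In the upper half-plane, the imaginary part of the integral lies in $[0,\pi]$. So $\Theta$ and
$-1/\Theta$ have non-negative imaginary part there. The Herglotz representation and
$\Theta^* = \Theta$ give
\[
    \abs{\Theta(z)}^{\pm1} \leq C (1+\abs z)^2 / \abs{\im z}.
\]
Up to a discrete set, $E$ is a locally finite union of intervals whose endpoints are the sign
changes of $\Phi$. Since $\exp \int_a^b \frac{\mathrm{d}t}{t-z} = \frac{b-z}{a-z}$, the function
$\Theta$ continues meromorphically to $\bbC$. Its zeros and poles are simple and lie at the sign
changes, and on $\bbR$ it has the sign of $\Phi$.

Hence, $\Phi\Theta$ and $\Phi/\Theta$ are entire and non-negative on $\bbR$. They are bounded by
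$C(1+\abs z)^{-2} \rme^{4\pi B\abs{\im z}}/\abs{\im z}$. The factor $1/\abs{\im z}$ can be removed
by applying the sub-mean value inequality to their logarithms on unit circles, since the averages
of $\log(1/\abs{\im z})$ over such circles are bounded above. Theorem \ref{thm:akhiezer} now gives
non-zero $P_1,P_2 \in \PW^2_B$ with $\Phi\Theta = P_1P_1^*$ and $\Phi/\Theta = P_2P_2^*$. Thus,
$\abs{P_1P_2} = \abs\Phi$ on $\bbR$, and $X \setminus A$ splits into sets $X_1$ and $X_2$ with
$P_j = 0$ on $X_j$.

\emph{Step 2: moving the zeros.} Fix $j$ and $Y > \sup_x \abs{y_x}$. For finite $F \subset X_j$,
let
\[
    Q_F(z) := P_j(z) \prod_{x \in F} \frac{z - x - \rmi(y_x+Y)}{z-x} \in \PW^2_B .
\]
Since $0 < y_x + Y < 2Y$, each factor has modulus at most one on the line $\im z = Y$ and at least
one in the lower half-plane. So the functions $Q_F(\cdot + \rmi Y)$ are bounded in $\PW^2_B$, and
$\abs{Q_F(z_0)} \geq \abs{P_j(z_0)} > 0$ for a suitable fixed $z_0$ with $\im z_0 < 0$. Let $U_j$
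be a weak limit point of $Q_F(\cdot + \rmi Y)$ along a sequence of sets $F$ increasing to $X_j$.
Point evaluations are weakly continuous. Therefore, $U_j(z_0 - \rmi Y) \neq 0$, and
$U_j(x + \rmi y_x) = 0$ for all $x \in X_j$.
\end{proof}

\section{Zeros on randomly perturbed blocks}
\label{app:random}

Finite-dimensional approximation on large regions, combined with random points, is also the basis
of \cite{DGLT}. To reach the exact constant, we use a covering argument and select a scale at
which the zeros behave like simple zeros of some derivative.

\begin{proof}[Proof of Lemma \ref{lem:random}]
After a dilation, $R = 1$. Every compact set of measure less than $1/4$ lies in a finite union of
compact intervals with rational endpoints and measure less than $1/4$. So it suffices to treat one
such union $S$. Fix $d$ with $4\abs S < d < 1$, and let
\[
    \calK := \{ uu^* - vv^* \mid u,v \in \PW^1_S, \ \norm{\widehat u}_1 \leq 1, \
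    \norm{\widehat v}_1 \leq 1 \}.
\]
The elements of $\calK$ are real-valued on $\bbR$ and bounded by $2\rme^{\tau\abs{\im z}}$, where
$\tau = 2\pi \operatorname{diam} S$. We have to show that, almost surely, every non-zero
$\Phi \in \calK$ vanishes on $\{x_n \mid N \leq n < 2N\}$ for only finitely many $N$. Let
$G_N := \{z \in \bbC \mid \dist(z,[N,2N]) \leq 1\}$. Constants below do not depend on $N$ or $n$.

\emph{Step 1: covering. There is a $c > 0$ such that, for $a \in (0,c]$ and all large $N$, there
is a set $\calN_{a,N} \subset \calK$ of at most $\rme^{daN^2}$ functions that approximates every
element of $\calK$ within $\rme^{-aN}$ on $G_N$.}

Choose $\eta \in (0,1)$ with $4(1+2\eta)\abs{S_\eta} < d$, where $S_\eta = S + [-\eta,\eta]$, and
set $c = \eta^2/2$. Let $J = [N - \eta N, 2N + \eta N]$, $L = \abs J$,
$\gamma(z) = N^{-1/2}\rme^{-\pi z^2/N}$ and $w = \chi_J * \gamma$. For $z \in G_N$,
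\[
    \abs{1 - w(z)} + \sum_{m \neq 0} \abs{w(z+mL)}
    \leq 2 \int_{\bbR \setminus J} \abs{\gamma(z-t)} \dd t = O(\rme^{-\eta^2 N}).
\]
Let $u \in \PW^1_S$ with $\norm{\widehat u}_1 \leq 1$. As
$\abs{\widehat w(\xi)} \leq L\rme^{-\pi N\xi^2}$, Poisson summation gives
\[
    \sum_{m \in \bbZ} (uw)(z+mL) = \sum_{k \in \bbZ} c_k \rme^{2\pi\rmi kz/L}, \qquad
    \abs{c_k} \leq \rme^{-\pi N \dist(k/L,S)^2}.
\]
On $G_N$, the function $u$ is therefore within $O(\rme^{-\eta^2N})$ of the sum over the
$L\abs{S_\eta} + O(1)$ indices with $k/L \in S_\eta$. Round the real and imaginary parts of these
coefficients to multiples of $N^{-2}\rme^{-aN}$. For a pair $(u,v)$, there are at most
\[
    (CN^2\rme^{aN})^{4L\abs{S_\eta} + O(1)} \leq \rme^{daN^2}
\]
outcomes when $N$ is large. Pairs with the same outcome give elements of $\calK$ that differ by
$O(N^{-1}\rme^{-aN})$ on $G_N$. Choose one representative for each outcome that occurs.

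\emph{Step 2: some derivative is not small. For $\epsilon > 0$, there is an integer $K \geq 1$
such that, for every non-zero $\Phi \in \calK$, every $b > 0$ and all $N \geq N_0(\Phi,b)$, all but
at most $\epsilon N$ of the integers $n \in [N,2N)$ satisfy}
\begin{equation}
\label{eq:lower}
    \max_{0 \leq j \leq K} \abs{\Phi^{(j)}(x)} \geq \rme^{-bN}, \qquad \abs{x-n} \leq \tfrac12 .
\end{equation}

By Jensen's formula, $\Phi$ has at most $C_\tau N$ zeros in $\abs z \leq 3N$ for large $N$, where
$C_\tau$ depends only on $\tau$. If $K \geq 14C_\tau/\epsilon$, all but at most $\epsilon N/2$ of
the discs $\abs{z-n} \leq 3$ contain at most $K$ zeros. By Theorem \ref{thm:cartwright}, we have
$\int_{N-1}^{2N} \abs{\log\abs\Phi} = o(N^2)$. So, for all but $o(N)$ values of $n$, there is a
real $t$ with $\abs{t-n} \leq \frac12$ and $\abs{\Phi(t)} \geq \rme^{-bN/4}$.

For $n$ with both properties, write $\Phi = pq$, where $p$ is the monic polynomial formed from the
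zeros in $\abs{z-n} \leq 3$. Since $\abs p \geq 1$ on $\abs{z-n} = 4$, we have $\abs q \leq C$
inside this circle. Also, $\abs{q(t)} \geq 4^{-K}\rme^{-bN/4}$. Harnack's inequality for
$\log(C/\abs q)$ on $\abs{z-n} < 3$ yields $1/q = O(\rme^{3bN/4})$ on $\abs{z-n} \leq 1$. By
Cauchy's estimates, the same bound holds for its first $K$ derivatives at $x$. Now
\eqref{eq:lower} follows from Leibniz' rule and $(\Phi/q)^{(k)} = k!$, where
$k = \deg p \leq K$.

\emph{Step 3: an unlikely event.} Choose $\epsilon \in (0,\frac12)$ with
$(1-\epsilon)(1-2\epsilon) > d$, and take $K$ from Step 2. Fix an integer $P \geq (K+1)/\epsilon$
and set $a_i = c\epsilon^i$ for $0 \leq i \leq P$. Let $C_1 = 1 + 2^K K!$. For $\Psi \in \calK$,
let $E_{i,N}(\Psi)$ be the set of real $x$ such that, for some $0 \leq j < K$,
\[
    \abs{\Psi^{(j)}(x)} \leq C_1 \rme^{-a_iN} \qquad \mbox{and} \qquad
    \abs{\Psi^{(j+1)}(x)} \geq \tfrac12 \rme^{-\epsilon a_iN}.
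\]
Suppose that these inequalities hold for a given $j$ at some point of
$[n-\frac12,n+\frac12]$. Jensen's formula centred at that point shows that $\Psi^{(j+1)}$ has
$O(N)$ zeros in this interval. On each of the resulting intervals of monotonicity of $\Psi^{(j)}$,
the two inequalities hold on a set of measure at most $4C_1\rme^{-(1-\epsilon)a_iN}$. Therefore,
\[
    \mathbb P\big(x_n \in E_{i,N}(\Psi)\big) \leq CN\rme^{-(1-\epsilon)a_iN},
\]
uniformly in $\Psi$. Let $\mathcal E_N$ be the event that, for some $i < P$ and some
$\Psi \in \calN_{a_i,N}$, at least $(1-2\epsilon)N$ of the points $x_n$ with $N \leq n < 2N$ lie
in $E_{i,N}(\Psi)$. By independence, for large $N$,
\[
    \mathbb P(\mathcal E_N) \leq \sum_{i < P} \rme^{da_iN^2} \, 2^N
    \big( CN\rme^{-(1-\epsilon)a_iN} \big)^{(1-2\epsilon)N}.
\]
This is summable by the choice of $\epsilon$. Almost surely, only finitely many $\mathcal E_N$
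occur.

\emph{Step 4: conclusion.} Let $\Phi \in \calK$ be non-zero and vanish at $x_n$ for
$N \leq n < 2N$, where $N$ is large. We show that $\mathcal E_N$ occurs. The $P$ open intervals
$(\rme^{-a_iN},\rme^{-a_{i+1}N})$ are disjoint. So one of them, with index $i$ say, contains at
most $\epsilon N$ of the $(K+1)N$ numbers $\abs{\Phi^{(j)}(x_n)}$, $0 \leq j \leq K$. Discard the
corresponding $n$, as well as those for which \eqref{eq:lower} fails with $b = a_P$. At least
$(1-2\epsilon)N$ indices remain.

For each of them, there is a smallest order of a derivative of $\Phi$ whose modulus at $x_n$ is at
least $\rme^{-a_{i+1}N} = \rme^{-\epsilon a_iN}$. This order is at most $K$, and it is positive
because $\Phi(x_n) = 0$. Call it $j+1$. By the choice of $i$, we then have
$\abs{\Phi^{(j)}(x_n)} \leq \rme^{-a_iN}$. Let $\Psi \in \calN_{a_i,N}$ approximate $\Phi$ as in
Step 1. By Cauchy's estimates, the derivatives of $\Phi - \Psi$ of order at most $K$ are bounded
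by $2^K K! \, \rme^{-a_iN}$ at $x_n$. Hence, $x_n \in E_{i,N}(\Psi)$ for all remaining $n$, and
$\mathcal E_N$ occurs.
\end{proof}

\end{document}
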